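\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newenvironment{Pf}{\textbf{Proof }}{\hspace{\stretch{1}}$\square$}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CA}{\mathcal C}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bq}{\mathbf q}
\newcommand{\Ui}{U\langle i\rangle}

\begin{document}

\begin{center}
{\Large\bf The Automorphism Group of the Positive Part\\[3pt] of a Quantum Kac-Moody Algebra}
\vspace{\baselineskip}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the algebra automorphisms of $U_q^+(\mathfrak g)$ for every indecomposable symmetrisable Kac-Moody algebra $\mathfrak g$ of rank at least two, over any field and for any $q$ which is not a root of unity. Each one rescales the generators and permutes them by a symmetry of the Dynkin diagram. This extends the Andruskiewitsch-Dumas conjecture, proved by Yakimov in finite type, to all types. We also solve the isomorphism and cancellation problems for these algebras and for all their multiparameter twists, and deduce that a quiver can be recovered from the ring structure of its composition algebra.
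\end{abstract}


\section{Introduction}

The positive part $U_q^+(\mathfrak g)$ of a quantised enveloping algebra can be constructed from a Cartan matrix \cite{Lusztig} or from the representations of a quiver \cite{Green,Ringel}. Both constructions supply it with a grading and a distinguished set of generators. One may ask whether the multiplication alone already determines these, or in other words whether the algebra has any automorphisms besides the obvious ones.

For $\mathfrak g$ of finite type the answer is known. Andruskiewitsch and Dumas \cite{AD} conjectured that in rank at least two the automorphism group is the semidirect product of a torus with the group of diagram symmetries. This holds in type $A_2$ by \cite{AlevD,Caldero}, in type $B_2$ by \cite{Launois} and in type $A_3$ by \cite{LL}, and the whole conjecture was proved by Yakimov \cite{Yak}. He also treated the isomorphism problem and multiparameter twists, under restrictions on the twist which include that the parameters generate a torsion-free group. The method was extended to a large class of iterated skew polynomial rings by Goodearl and Yakimov \cite{GY}.

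These proofs use a finite PBW basis, an embedding in a quantum torus, and a supply of normal elements. In infinite type there is no finite PBW basis, and the only normal elements are the scalars. As far as we know, the automorphism group has not previously been determined in any affine or indefinite type.

In Theorem \ref{ThmB} we solve the problem for every symmetrisable type. We work over an arbitrary field, allow an arbitrary twist, and find all isomorphisms between any two of the resulting algebras. The proof is uniform and makes no use of the finite case, so it also gives a short proof of Yakimov's theorem and removes the restrictions on the twist. Theorem \ref{ThmC} shows that these algebras can be cancelled from polynomial extensions, in the sense studied by Bell and Zhang \cite{BellZ}.

Our starting point is the way in which Hubery \cite{Hubery} determined the centre of the Hall algebra of a cyclic quiver. For a suitable ordering the leading terms of $[M][N]$ and $[N][M]$ agree up to a power of $q$, and for the leading term of a central element all these powers must be trivial. We make the same comparison in the decomposition of the algebra at a single vertex, which appears in \cite[\S2.1]{Hubery} and goes back to \cite[\S38.1]{Lusztig}. We apply it, however, to the operators describing an unknown grading of the algebra. The outcome is Theorem \ref{ThmA}, which implies that each generator is homogeneous for \emph{every} grading. An automorphism carries one grading to another, and so is very restricted.

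Two further ideas come from elsewhere. Passing to the leading part of a group action is a standard device in affine algebraic geometry \cite{DHM}, where it is used to prove that torus actions are unique \cite{FZ}. The diagonalisation of conjugation by a generator is a form of Cauchon's deleting of derivations \cite{Cauchon}.

Section 2 fixes the definitions, recalls the decomposition at a vertex and illustrates the comparison of leading terms on normal elements. Section 3 proves Theorem \ref{ThmA}, which holds for a general class of domains and also applies to quantum cluster algebras. In Section 4 we deduce Theorems \ref{ThmB} and \ref{ThmC}, and in Section 5 we interpret the result for composition algebras of quivers.


\section{General results about quantised enveloping algebras}\label{General}

We fix a field $K$. Algebras are associative and unital over $K$, homomorphisms are $K$-linear, and domains need not be commutative. If a domain is graded by a totally ordered abelian group, then the highest component of a product is the product of the highest components, and likewise for the lowest. In particular, \emph{the factors of a non-zero homogeneous element are homogeneous}.

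Let $C=(a_{ij})_{i,j\in I}$ be an indecomposable generalised Cartan matrix with $2\leq|I|<\infty$. We call a matrix $\bq=(q_{ij})$ with entries in $K^*$ \emph{generic} (of type $C$) if no $q_{ii}$ is a root of unity and
$$q_{ij}q_{ji}=q_{ii}^{a_{ij}}\quad\textrm{for all }i,j\in I.$$
Thus $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$. Since $C$ is indecomposable, any two diagonal entries of $\bq$ have a common positive power. Let $\alpha_i$ be the standard basis of $\bZ^I$, and let $\chi$ be the bicharacter on $\bZ^I$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$.

The free algebra $F=K\langle e_i:i\in I\rangle$ is graded by $|e_i|=\alpha_i$. Define linear maps $\partial_i$ and $\partial'_i$ on $F$, both sending $e_j$ to $\delta_{ij}$, by the rules
\begin{align*}
\partial_i(xy)&=x\,\partial_i(y)+\chi(\alpha_i,|y|)\,\partial_i(x)\,y,\\
\partial'_i(xy)&=\partial'_i(x)\,y+\chi(|x|,\alpha_i)\,x\,\partial'_i(y)
\end{align*}
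for homogeneous $x$ and $y$. Put $J_0=0$ and, inductively for $\gamma\neq0$,
$$J_\gamma:=\{x\in F_\gamma:\partial_i(x)\in J_{\gamma-\alpha_i}\textrm{ for all }i\}.$$
Then $J=\bigoplus_\gamma J_\gamma$ is an ideal, and we obtain the same ideal on using the $\partial_i'$ in place of the $\partial_i$; see \cite[\S1.2]{Lusztig} and \cite[\S2]{AS}. The quotient
$$U=U_\bq:=F/J$$
is the Nichols algebra of $\bq$. By construction the $\partial_i$ act on $U$, and only the scalars are killed by all of them.

If $(d_ia_{ij})$ is symmetric, with the $d_i$ positive integers, and $q_{ij}=q^{d_ia_{ij}}$ for some $q$ which is not a root of unity, then this is Lusztig's definition of $U_q^+(\mathfrak g)$ for the Kac-Moody algebra $\mathfrak g$ of type $C$. For its agreement with the definition by quantum Serre relations, see \cite[\S33.1]{Lusztig} when $q$ is transcendental over $\bQ$, and \cite[Chapter 8]{Jantzen} for finite type over any field. We shall only need that these relations hold in $U$.

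The matrix $\bar\bq$ with entries $\bar q_{ij}:=q_{ji}^{-1}$ is again generic of type $C$. On $F_\gamma$, the map $\partial_i$ belonging to $\bar\bq$ is $\chi(\gamma-\alpha_i,\alpha_i)^{-1}$ times the map $\partial'_i$ belonging to $\bq$. Hence
\begin{equation}\label{bar}
U_{\bar\bq}=U_\bq\quad\textrm{as quotients of }F.
\end{equation}

Finally, we have the twisted commutators $D_i(x):=e_ix-\chi(\alpha_i,|x|)\,xe_i$.

\begin{Lem}\label{Leibniz}
Let $d$ be either $\partial_i$ or $D_i$, and let $x,y\in U$ be homogeneous with $d^{a+1}(x)=0$ and $d^{b+1}(y)=0$. Then $d^{a+b+1}(xy)=0$, and $d^{a+b}(xy)$ is a non-zero scalar times $d^a(x)\,d^b(y)$.
\end{Lem}

\begin{Pf}
Put $\omega(x)=\chi(\alpha_i,|x|)x$ and let $m$ denote multiplication. Then
$$\partial_im=m(1\otimes\partial_i+\partial_i\otimes\omega)\quad\textrm{and}\quad D_im=m(D_i\otimes1+\omega\otimes D_i).$$
In each bracket the two summands commute up to a factor $q_{ii}^{\pm1}$. We expand the powers by the quantum binomial formula, whose coefficients are non-zero because $q_{ii}$ is not a root of unity.
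\end{Pf}

\begin{Prop}
The algebra $U$ is a domain.
\end{Prop}

\begin{Pf}
It suffices to show that $xy\neq0$ for non-zero homogeneous $x$ and $y$, not both scalars. Choose $i$ such that $\partial_i$ does not kill both, and take $a$ and $b$ maximal with $\partial_i^a(x)\neq0$ and $\partial_i^b(y)\neq0$. By induction on the total degree we have $\partial_i^a(x)\partial_i^b(y)\neq0$, so $\partial_i^{a+b}(xy)\neq0$ by Lemma \ref{Leibniz}.
\end{Pf}

\subsection{The decomposition at a vertex}

Fix $i\in I$, and let $\Ui$ be the subalgebra generated by the elements $D_i^m(e_j)$ for $j\neq i$ and $m\geq0$.

\begin{Lem}\label{Serre}
We have $\partial_i(\Ui)=0$. For $j\neq i$, the element $D_i^m(e_j)$ is zero if and only if $m>-a_{ij}$.
\end{Lem}

\begin{Pf}
If $x$ is homogeneous and $\partial_i(x)=0$, then $\partial_i(e_ix)=\chi(\alpha_i,|x|)x$ and $\partial_i(xe_i)=x$, so $\partial_iD_i(x)=0$. This gives the first assertion. It follows that $D_i^m(e_j)$ is killed by every $\partial_k$ with $k\neq j$, and induction on $m$ shows that
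$$\partial_jD_i^m(e_j)=\prod_{k=0}^{m-1}\big(1-q_{ii}^kq_{ij}q_{ji}\big)\,e_i^m=\prod_{k=0}^{m-1}\big(1-q_{ii}^{k+a_{ij}}\big)\,e_i^m.$$
This vanishes precisely when $m>-a_{ij}$.
\end{Pf}

\begin{Prop}\label{decomp}
The map $D_i$ preserves $\Ui$ and is locally nilpotent on it. Moreover,
$$U=\bigoplus_{r\geq0}\Ui\,e_i^r.$$
\end{Prop}

\begin{Pf}
The first statement follows from the product rule for $D_i$ and Lemmas \ref{Leibniz} and \ref{Serre}. For homogeneous $x\in\Ui$ we have
\begin{equation}\label{commute}
e_ix=\chi(\alpha_i,|x|)\,xe_i+D_i(x),
\end{equation}
so the sum of the subspaces $\Ui e_i^r$ is a subalgebra containing all the generators. It is direct because $\partial_i(xe_i^r)=(1+q_{ii}+\cdots+q_{ii}^{r-1})\,xe_i^{r-1}$.
\end{Pf}

Recall that $z$ is normal if $zU=Uz$. The next result is not needed later, but it shows the argument of \cite{Hubery} in its simplest form and explains why the methods of \cite{GY,Yak} are not available.

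\begin{Prop}
If $C$ is not of finite type, then every normal element of $U$ is a scalar.
\end{Prop}

\begin{Pf}
Let $z\neq0$ be normal and write $e_iz=zx_i$. Comparing highest and lowest components for a total order on $\bZ^I$ gives $x_i=c_ie_i$ with $c_i\in K^*$. We may therefore take $z$ to be homogeneous, of degree $\gamma=\sum_j\gamma_j\alpha_j$.

Write $z=\sum_{r\leq a}z_re_i^r$ with $z_r\in\Ui$ and $z_a\neq0$. By (\ref{commute}), the coefficients of $e_i^{a+1}$ in $e_iz=c_ize_i$ give $c_i=\chi(\alpha_i,\gamma)q_{ii}^{-a}$. The same calculation for $\bar\bq$ gives $c_i=\chi(\gamma,\alpha_i)^{-1}q_{ii}^b$ for some $b\geq0$. Hence $\sum_ja_{ij}\gamma_j=a+b$.

So $\gamma\geq0$ and $C\gamma\geq0$, which in affine or indefinite type forces $C\gamma=0$ \cite[Theorem 4.3]{Kac}. Thus $a=0$ for every $i$, and $z$ is killed by all the $\partial_i$.
\end{Pf}


\section{Gradings on a domain}

In this section $A$ is any domain over $K$. Let $e\in A$ be non-zero, and write $L$ and $R$ for left and right multiplication by $e$. We call $e$ \emph{diagonal} if there is a finitely generated subgroup $\Gamma\subset K^*$ such that $A$ is generated by elements $x$ satisfying an equation
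\begin{equation}\label{diag}
\prod_{\lambda\in\Lambda}(L-\lambda R)\,x=0,
\end{equation}
where $\Lambda$ is a finite subset of $\Gamma$ depending on $x$.

\begin{Lem}\label{Ore}
If $e$ is diagonal, then its powers form an Ore set, and the domain $T:=A[e^{-1}]$ decomposes as
$$T=\bigoplus_{\lambda\in\Gamma}T_\lambda,\qquad T_\lambda:=\{x\in T:ex=\lambda xe\}.$$
\end{Lem}

\begin{Pf}
Consider those $x\in A$ such that for every $r$ there is an $n$ with $e^nx\in Ae^r$ and $xe^n\in e^rA$. They form a subalgebra. If $x$ satisfies (\ref{diag}) with $|\Lambda|=p$, then division with remainder gives $e^nx\in Ae^{n-p+1}$ for $n\geq p$. Since $0\notin\Lambda$, we also have $xe^n\in e^{n-p+1}A$. So this subalgebra is $A$, which proves the Ore conditions.

In $T$, equation (\ref{diag}) says that $x$ is a sum of eigenvectors for conjugation by $e$, with eigenvalues in $\Lambda$. As $T_\lambda T_\mu\subset T_{\lambda\mu}$ and $e^{-1}\in T_1$, the $T_\lambda$ span $T$.
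\end{Pf}

We can now state the general result on which everything else depends.

\begin{Thm}\label{ThmA}
Let $e$ be a diagonal element of a domain $A$, and suppose that the centre of $A[e^{-1}]$ is contained in $A$. Then $e$ is homogeneous for every $\bZ$-grading of the algebra $A$.
\end{Thm}

The proof occupies the next three lemmas, for which we need some preparation.

Choose $N\geq1$ such that $\Gamma^N$ is torsion-free. Inverting $e^N$ gives the same algebra $T$, and conjugation by $e^N$ is diagonalisable with eigenvalues in $\Gamma^N$. Also, $e$ is homogeneous as soon as $e^N$ is. We shall only use the conclusion of Lemma \ref{Ore}, so after replacing $e$ by $e^N$ we may assume that $\Gamma$ is free abelian.

Fix an injective homomorphism $v:\Gamma\to\bR$. We refer to the elements of $T_\lambda$ as eigenvectors of \emph{weight} $v(\lambda)$. This grades $T$ by a subgroup of $\bR$, and $e$ has weight $0$. Every eigenvector in $T$ has the form $xe^{-r}$ with $x$ an eigenvector in $A$.

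Now let $A=\bigoplus_{k\in\bZ}A^k$ be an arbitrary grading. We encode it in the homomorphism
$$\sigma=\sum_{n\geq0}\sigma_ns^n:A\to A[[s]],\qquad \sigma(x)=(1+s)^kx\quad\textrm{for }x\in A^k,$$
where $s$ is a central variable. So $\sigma_n$ acts on $A^k$ as $\binom kn$, and $\sigma_0$ is the identity. Since $\sigma(e)$ is a unit of $T[[s]]$, the map $\sigma$ extends to a homomorphism $T\to T[[s]]$. We record two properties.
\begin{enumerate}
\item[(a)] For $x\in A$, all the $\sigma_n(x)$ lie in the span of the homogeneous components of $x$. Hence only finitely many weights occur in them.
\item[(b)] On $A$, the map $\sigma_a\sigma_b$ equals $\binom{a+b}{a}\sigma_{a+b}$ plus an integral combination of the $\sigma_n$ with $n<a+b$. This is the expansion of $\binom ka\binom kb$ in terms of the $\binom kn$.
\end{enumerate}

Let $\rho\geq0$ be a real number. An eigenvector $x\in T$ of weight $w$ will be called \emph{$\rho$-bounded} if, for all $n$, the weights occurring in $\sigma_n(x)$ are at most $w+n\rho$. In this case let $\sigma_n^\rho(x)$ be the component of $\sigma_n(x)$ of weight $w+n\rho$, and define the leading part of $\sigma(x)$ to be
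$$\sigma^\rho(x):=\sum_{n\geq0}\sigma^\rho_n(x)s^n.$$
If $x$ and $y$ are $\rho$-bounded then so is $xy$, and
\begin{equation}\label{mult}
\sigma^\rho(xy)=\sigma^\rho(x)\,\sigma^\rho(y).
\end{equation}

For a non-zero eigenvector $x\in A$, property (a) shows that there is a least $\rho\geq0$ for which $x$ is $\rho$-bounded. We denote it by $\rho(x)$. If $\rho>\rho(x)$, then $\sigma^\rho(x)=x$. If $\rho=\rho(x)>0$ then, again by (a), $\sigma^\rho(x)$ is a non-constant polynomial in $s$.

\begin{Lem}\label{slope1}
Every non-zero eigenvector $x\in A$ satisfies $\rho(x)\leq\rho(e)$.
\end{Lem}

\begin{Pf}
Let $x\in T_\lambda$, and suppose that $\rho:=\rho(x)>\rho(e)$. Then $\sigma^\rho(e)=e$, so applying (\ref{mult}) to $ex=\lambda xe$ gives
$$e\,\sigma^\rho(x)=\lambda\,\sigma^\rho(x)\,e.$$
Thus each $\sigma_n^\rho(x)$ has weight $v(\lambda)$. By definition it also has weight $v(\lambda)+n\rho$, so it vanishes for $n\geq1$. This is impossible, as $\sigma^\rho(x)$ is not constant.
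\end{Pf}

\begin{Lem}\label{slope2}
We have $\rho(e)=0$.
\end{Lem}

\begin{Pf}
Suppose that $\rho:=\rho(e)>0$. For $n\geq1$ we have
$$\sigma_n(e^{-1})=-e^{-1}\sum_{a=1}^n\sigma_a(e)\,\sigma_{n-a}(e^{-1}),$$
so $e^{-1}$ is $\rho$-bounded by induction. Together with Lemma \ref{slope1}, this shows that every eigenvector in $T$ is $\rho$-bounded.

Let $m\geq1$ be the degree of the polynomial $\sigma^\rho(e)$, and $f:=\sigma_m^\rho(e)$ its leading coefficient. Then $f\in T_\lambda$, where $v(\lambda)=m\rho$, and so $\lambda\neq1$.

We claim that $\sigma^\rho(f)=f$. The element $\sigma_m(e)$ is the sum of $f$ and eigenvectors of smaller weight. So, for $a\geq1$, the component of $\sigma_a\sigma_m(e)$ of weight $(a+m)\rho$ is $\sigma_a^\rho(f)$. By (b) this component is also $\binom{a+m}{a}\sigma_{a+m}^\rho(e)$, which is zero by the choice of $m$. This proves the claim.

Applying (\ref{mult}) to $ef=\lambda fe$ now yields
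$$\sigma^\rho(e)\,f=\lambda\,f\,\sigma^\rho(e).$$
The coefficients of $s^m$ give $f^2=\lambda f^2$. Since $T$ is a domain and $f\neq0$, we get $\lambda=1$, a contradiction.
\end{Pf}

\begin{Lem}\label{central}
Each $e^{-1}\sigma_n(e)$ lies in the centre of $T$.
\end{Lem}

\begin{Pf}
Let $x\in A\cap T_\lambda$. By Lemmas \ref{slope1} and \ref{slope2}, no weight greater than $v(\lambda)$ occurs in any $\sigma_n(x)$. Both lemmas hold equally with $-v$ in place of $v$, so no smaller weight occurs either. Hence $\sigma_n(x)\in T_\lambda$ for all $n$, and we have both
$$e\,\sigma(x)=\lambda\,\sigma(x)\,e\quad\textrm{and}\quad\sigma(e)\,\sigma(x)=\lambda\,\sigma(x)\,\sigma(e).$$
It follows that the series $z=\sum_nz_ns^n:=e^{-1}\sigma(e)$ commutes with $\sigma(x)$. Such elements $x$ include $e$, and together with $e^{-1}$ they generate $T$. So $z$ commutes with $\sigma(y)$ for all $y\in T$.

Assume inductively that $z_0,\ldots,z_{n-1}$ are central. Then the coefficient of $s^n$ in $z\sigma(y)-\sigma(y)z$ is $z_ny-yz_n$, so $z_n$ is central as well.
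\end{Pf}

\medskip
By Lemma \ref{central} and the hypothesis on the centre, every $\sigma_n(e)$ lies in $eA$. The series $(1+s)^k$ for $k\in\bZ$ are linearly independent over $K$, whatever the characteristic. Hence each homogeneous component of $e$ is a linear combination of the $\sigma_n(e)$, and so lies in $eA$. Therefore $e$ is a factor of a non-zero homogeneous element, and is itself homogeneous. Theorem \ref{ThmA} is proved.

We give one application before returning to $U$. We use the definitions of \cite{BZ}, so the frozen variables are inverted, and we extend scalars to $K=\bQ(q^{1/2})$.

\begin{Cor}
Let $A$ be a quantum cluster algebra or an upper quantum cluster algebra. Then every cluster variable is homogeneous for every $\bZ$-grading of $A$.
\end{Cor}

\begin{Pf}
Choose a seed containing the cluster variable $e$. By the quantum Laurent phenomenon \cite[\S5]{BZ}, $A$ lies in the quantum torus $\mathcal T$ of this seed. Each Laurent monomial commutes with $e$ up to a power of $q$, so $e$ is diagonal.

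A central element of $A[e^{-1}]$ commutes with the generators of $\mathcal T$. It is thus a combination of monomials $X^a$ with $\Lambda a=0$, where $(\Lambda,\widetilde B)$ is the compatible pair of the seed. Compatibility says that $\widetilde B^{\mathrm T}\Lambda$ consists of a positive diagonal block on the exchangeable indices and a zero block on the frozen ones. So these monomials involve only frozen variables and belong to $A$. Now apply Theorem \ref{ThmA}.
\end{Pf}


\section{The Kac-Moody case}

We return to the algebras $U=U_\bq$ of Section \ref{General}. Our main theorem is the following.

\begin{Thm}\label{ThmB}
Let $\bq$ and $\bq'$ be generic matrices, indexed by $I$ and $I'$. The algebra isomorphisms $U_\bq\to U_{\bq'}$ are precisely the maps given by
$$e_i\mapsto c_i\,e_{\pi(i)},$$
where $c_i\in K^*$ and $\pi:I\to I'$ is a bijection such that the matrix $(q'_{\pi(i)\pi(j)})$ is either $\bq$ or $\bar\bq$. Moreover,
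$$\Aut U_\bq=(K^*)^I\rtimes\{\pi\in\mathrm{Sym}(I):q_{\pi(i)\pi(j)}=q_{ij}\textrm{ for all }i,j\}.$$
In particular, let $\mathfrak g$ be a symmetrisable Kac-Moody algebra with indecomposable Cartan matrix $C$ of size at least two, and let $q\in K^*$ not be a root of unity. Then
$$\Aut U_q^+(\mathfrak g)=(K^*)^I\rtimes\{\pi\in\mathrm{Sym}(I):a_{\pi(i)\pi(j)}=a_{ij}\textrm{ for all }i,j\}.$$
\end{Thm}

The assumption on the size is necessary, since in rank one $U$ is a polynomial ring. The maps listed are isomorphisms by the construction of $U_\bq$ and by (\ref{bar}), so we have to show that there are no others. We begin by checking the hypotheses of Theorem \ref{ThmA}.

\begin{Prop}\label{hyp}
Each generator $e_i$ is diagonal in $U$, and the centre of $U[e_i^{-1}]$ is contained in $U$.
\end{Prop}

\begin{Pf}
Let $L$ and $R$ denote multiplication by $e_i$. Then $(L-R)e_i=0$, and for $j\neq i$ we have
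\begin{equation}\label{factor}
D_i^m(e_j)=\prod_{k=0}^{m-1}\big(L-q_{ij}q_{ii}^kR\big)\,e_j.
\end{equation}
The scalars $q_{ij}q_{ii}^k$ are distinct, and the left hand side vanishes for $m=1-a_{ij}$. So $e_i$ is diagonal, with $\Gamma$ the group generated by the entries of $\bq$.

Suppose that $z\in U[e_i^{-1}]$ is central but not in $U$, and let $n\geq1$ be minimal with $y:=ze_i^n\in U$. Then $y\notin Ue_i$, so by Proposition \ref{decomp} we have $y\equiv y_0$ modulo the left ideal $Ue_i$, for some non-zero $y_0\in\Ui$. For $x\in\Ui$, the centrality of $z$ gives
$$e_i^nxy=yxe_i^n\in Ue_i.$$
On the other hand, (\ref{commute}) shows that $e_i^nxy\equiv D_i^n(xy_0)$ modulo $Ue_i$. Hence $D_i^n(xy_0)=0$ for all $x\in\Ui$. Taking $x$ homogeneous, we see that the same is true for each homogeneous component of $y_0$, so we may assume that $y_0$ is homogeneous.

For non-zero homogeneous $u\in\Ui$, let $\ell(u)$ be the largest $a$ such that $D_i^a(u)\neq0$. Since $U$ is a domain, Lemma \ref{Leibniz} gives $\ell(uu')=\ell(u)+\ell(u')$. Choose $j$ with $a_{ij}<0$. Then $\ell(e_j)\geq1$ by Lemma \ref{Serre}, so $\ell(e_j^ny_0)\geq n$. This contradicts $D_i^n(e_j^ny_0)=0$.
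\end{Pf}

\begin{Prop}
Let $\phi:U_\bq\to U_{\bq'}$ be an isomorphism. Then there are scalars $c_i\in K^*$ and a bijection $\pi:I\to I'$ with $\phi(e_i)=c_ie_{\pi(i)}$.
\end{Prop}

\begin{Pf}
Write $U'=U_{\bq'}$, and let $U_+$ and $U'_+$ be the ideals generated by the standard generators. Each coordinate of $\bZ^{I'}$ defines a $\bZ$-grading of $U'$, which we transport to $U$ along $\phi$. By Theorem \ref{ThmA} and Proposition \ref{hyp}, $e_i$ is homogeneous for all these gradings. Thus $\phi(e_i)$ is homogeneous for the $\bZ^{I'}$-grading of $U'$. It is not a scalar, so it lies in $U'_+$.

As $U_+$ and $U_+'$ both have codimension one, $\phi(U_+)=U'_+$. The $e_i$ form a basis of $U_+/U_+^2$, so their images form a basis of $U'_+/(U_+')^2$. Finally, a homogeneous element of $U'_+$ outside $(U_+')^2$ is a multiple of a generator.
\end{Pf}

After relabelling and rescaling we may now assume that $I=I'$ and that $\phi(e_i)=e_i$ for all $i$.

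\begin{Prop}
If $e_i\mapsto e_i$ defines an isomorphism $U_\bq\to U_{\bq'}$, then $\bq'=\bq$ or $\bq'=\bar\bq$.
\end{Prop}

\begin{Pf}
Let $j\neq i$, and consider the smallest subspace of $U[e_i^{-1}]$ which contains $e_j$ and is stable under conjugation by $e_i$. By (\ref{factor}) it is spanned by the elements $D_i^m(e_j)e_i^{-m}$ with $0\leq m\leq-a_{ij}$. These are linearly independent by Lemma \ref{Serre} and Proposition \ref{decomp}. So the set of eigenvalues on this subspace is exactly
$$\Lambda_{ij}=\{q_{ij},\,q_{ij}q_{ii},\,\ldots,\,q_{ij}q_{ii}^{-a_{ij}}\},$$
a geometric progression of length $1-a_{ij}$ ending at $q_{ji}^{-1}$. It must coincide with the corresponding set for $\bq'$. In particular, $\bq$ and $\bq'$ have the same Cartan matrix.

If $a_{ij}=0$, then $q'_{ij}=q_{ij}=\bar q_{ij}$. If $a_{ij}<0$, then the ratios of elements of $\Lambda_{ij}$ generate the infinite cyclic group $\langle q_{ii}\rangle$, and likewise $\langle q'_{ii}\rangle$. So $q_{ii}'=q_{ii}^{\epsilon_i}$ for a sign $\epsilon_i$. Comparing the ends of the progressions, we find $q'_{ij}=q_{ij}$ if $\epsilon_i=1$, and $q'_{ij}=q_{ji}^{-1}$ if $\epsilon_i=-1$.

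Every vertex has a neighbour, so all the $\epsilon_i$ are defined. The identity $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$, which also holds for $\bq'$, shows that $\epsilon_i=\epsilon_j$ whenever $a_{ij}<0$. Since $C$ is indecomposable, all the signs agree.
\end{Pf}

\medskip
This proves the first statement of Theorem \ref{ThmB}. When $\bq'=\bq$ the alternative $\bar\bq$ cannot occur. For, it would give $q_{\pi(i)\pi(i)}=q_{ii}^{-1}$, whereas $q_{\pi(i)\pi(i)}$ and $q_{ii}$ have a common positive power, and so $q_{ii}$ would be a root of unity.

Lastly, let $q_{ij}=q^{d_ia_{ij}}$. A permutation preserving $\bq$ preserves $C$. Conversely, the $d_i$ are determined by $C$ up to a common positive factor, so a permutation preserving $C$ preserves the $d_i$, and hence $\bq$. The proof of Theorem \ref{ThmB} is finished.

The same method shows that $U$ can be recognised inside its polynomial extensions.

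\begin{Thm}\label{ThmC}
Let $A=U[t_1,\ldots,t_n]$, and let $B\subset A$ be a subalgebra such that $A=B[y_1,\ldots,y_n]$ is a polynomial ring over $B$ in central variables $y_k$. Then $B=U$. In particular, if $B$ is any algebra with $B[t_1,\ldots,t_n]\cong U[t_1,\ldots,t_n]$, then $B\cong U$.
\end{Thm}

\begin{Pf}
The element $e_i$ is diagonal in $A$. The centre of $A[e_i^{-1}]$ is the polynomial ring in the $t_k$ over the centre of $U[e_i^{-1}]$, so it lies in $A$. By Theorem \ref{ThmA}, $e_i$ is homogeneous both for the grading by powers of $y_k$ and for the grading by powers of $y_k-1$. It therefore does not involve $y_k$. Hence $U\subset B$.

Consider the ideal $U_+A=U_+[t_1,\ldots,t_n]$ of $A$. It also equals $(U_+B)[y_1,\ldots,y_n]$, so $U_+B=B\cap U_+A$ is an ideal of $B$, and
$$(B/U_+B)[y_1,\ldots,y_n]\cong K[t_1,\ldots,t_n].$$
Comparing transcendence degrees, $B/U_+B$ is a subalgebra of $K[t_1,\ldots,t_n]$ which is algebraic over $K$, and so equals $K$. Thus $B=K+U_+B$. Iterating, we obtain
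$$B=U+U_+^mB\subset U+U_+^m[t_1,\ldots,t_n]\quad\textrm{for all }m\geq1.$$
Since $\bigcap_mU_+^m=0$, it follows that $B\subset U$.
\end{Pf}


\section{The quiver case}

Let $Q$ be a finite connected quiver without loops, with vertex set $I$ of size at least two and with $n_{ij}$ arrows from $i$ to $j$. Let $k$ be a field with $q$ elements. The Hall algebra of nilpotent representations of $Q$ over $k$ has a $\bQ$-basis given by the isomorphism classes. The coefficient of $[X]$ in $[M][N]$ is the number of submodules of $X$ isomorphic to $N$ with factor isomorphic to $M$. The composition algebra $\CA(kQ)$ is the subalgebra generated by the classes $[S_i]$ of the simples.

Write $\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-n_{ij}$ for the Euler form, and put $\nu=\sqrt q$. Green's theorem \cite{Green} says that, after extending scalars and twisting the product by $\nu^{\langle-,-\rangle}$, the composition algebra is the Nichols algebra of the matrix with entries $\nu^{\langle\alpha_i,\alpha_j\rangle+\langle\alpha_j,\alpha_i\rangle}$. Removing the twist multiplies these entries by $\nu^{\langle\alpha_j,\alpha_i\rangle-\langle\alpha_i,\alpha_j\rangle}$. So $e_i\mapsto[S_i]$ gives an isomorphism of $\bQ$-algebras
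$$U_\bq\cong\CA(kQ),\qquad q_{ij}=q^{\delta_{ij}-n_{ji}}.$$
This matrix is generic, with $a_{ij}=-n_{ij}-n_{ji}$ for $i\neq j$.

\begin{Cor}
Let $Q$ and $Q'$ be quivers as above, and let $k$ and $k'$ be finite fields. Then the rings $\CA(kQ)$ and $\CA(k'Q')$ are isomorphic if and only if $|k|=|k'|$ and $Q\cong Q'$. Moreover,
$$\Aut\CA(kQ)=(\bQ^*)^I\rtimes\{\pi\in\mathrm{Sym}(I):n_{\pi(i)\pi(j)}=n_{ij}\textrm{ for all }i,j\}.$$
\end{Cor}

\begin{Pf}
Ring homomorphisms between $\bQ$-algebras are $\bQ$-linear, so Theorem \ref{ThmB} applies. The diagonal entries of $\bar\bq$ equal $1/|k|$, and this differs from $|k'|$. Hence the algebras are isomorphic exactly when the two matrices agree up to relabelling. The diagonal entries determine the size of the field, and the remaining entries then determine the numbers $n_{ij}$.
\end{Pf}


\begin{thebibliography}{99}
\bibitem{AlevD} \textsc{J.~Alev} and \textsc{F.~Dumas}, `Rigidit\'e des plongements des quotients primitifs minimaux de $U_q(sl(2))$ dans l'alg\`ebre quantique de Weyl-Hayashi', \textit{Nagoya Math. J.} 143 (1996) 119--146.
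\bibitem{AD} \textsc{N.~Andruskiewitsch} and \textsc{F.~Dumas}, `On the automorphisms of $U_q^+(\mathfrak g)$', \textit{Quantum groups}, IRMA Lect. Math. Theor. Phys. 12 (Eur. Math. Soc., Z\"urich, 2008) 107--133.
\bibitem{AS} \textsc{N.~Andruskiewitsch} and \textsc{H.-J.~Schneider}, `Pointed Hopf algebras', \textit{New directions in Hopf algebras}, MSRI Publ. 43 (Cambridge University Press, Cambridge, 2002) 1--68.
\bibitem{BellZ} \textsc{J.~Bell} and \textsc{J.J.~Zhang}, `Zariski cancellation problem for noncommutative algebras', \textit{Selecta Math.} 23 (2017) 1709--1737.
\bibitem{BZ} \textsc{A.~Berenstein} and \textsc{A.~Zelevinsky}, `Quantum cluster algebras', \textit{Adv. Math.} 195 (2005) 405--455.
\bibitem{Caldero} \textsc{P.~Caldero}, `\'Etude des $q$-commutations dans l'alg\`ebre $U_q(\mathfrak n^+)$', \textit{J. Algebra} 178 (1995) 444--457.
\bibitem{Cauchon} \textsc{G.~Cauchon}, `Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques', \textit{J. Algebra} 260 (2003) 476--518.
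\bibitem{DHM} \textsc{H.~Derksen}, \textsc{O.~Hadas} and \textsc{L.~Makar-Limanov}, `Newton polytopes of invariants of additive group actions', \textit{J. Pure Appl. Algebra} 156 (2001) 187--197.
\bibitem{FZ} \textsc{H.~Flenner} and \textsc{M.~Zaidenberg}, `On the uniqueness of $\mathbb C^*$-actions on affine surfaces', \textit{Affine algebraic geometry}, Contemp. Math. 369 (Amer. Math. Soc., Providence, 2005) 97--111.
\bibitem{GY} \textsc{K.R.~Goodearl} and \textsc{M.T.~Yakimov}, `Unipotent and Nakayama automorphisms of quantum nilpotent algebras', \textit{Commutative algebra and noncommutative algebraic geometry II}, MSRI Publ. 68 (Cambridge University Press, New York, 2015) 181--212.
\bibitem{Green} \textsc{J.A.~Green}, `Hall algebras, hereditary algebras and quantum groups', \textit{Invent. Math.} 120 (1995) 361--377.
\bibitem{Hubery} \textsc{A.~Hubery}, `The composition algebra of an affine quiver' (preprint) arXiv, March 2004.
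\bibitem{Jantzen} \textsc{J.C.~Jantzen}, \textit{Lectures on quantum groups}, Graduate Studies in Mathematics 6 (Amer. Math. Soc., Providence, 1996).
\bibitem{Kac} \textsc{V.G.~Kac}, \textit{Infinite dimensional Lie algebras} (3rd ed.) (Cambridge University Press, Cambridge, 1990).
\bibitem{Launois} \textsc{S.~Launois}, `Primitive ideals and automorphism group of $U_q^+(B_2)$', \textit{J. Algebra Appl.} 6 (2007) 21--47.
\bibitem{LL} \textsc{S.~Launois} and \textsc{S.A.~Lopes}, `Automorphisms and derivations of $U_q(\mathfrak{sl}_4^+)$', \textit{J. Pure Appl. Algebra} 211 (2007) 249--264.
\bibitem{Lusztig} \textsc{G.~Lusztig}, \textit{Introduction to quantum groups} (Birkh\"auser, Boston, 1993).
\bibitem{Ringel} \textsc{C.M.~Ringel}, `Hall algebras and quantum groups', \textit{Invent. Math.} 101 (1990) 583--592.
\bibitem{Yak} \textsc{M.~Yakimov}, `Rigidity of quantum tori and the Andruskiewitsch-Dumas conjecture', \textit{Selecta Math.} 20 (2014) 421--464.
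\end{thebibliography}
\end{document}
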